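\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}
\title{Instability of the Collective Dipole Oscillation of a Nearly Critical Spin-Orbit Coupled Bose-Einstein Condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze the finite-amplitude dipole oscillation of a trapped spin-orbit coupled condensate in its zero-momentum phase, using the three-dimensional two-component Gross-Pitaevskii equation.
We prove that the variational equations used to fit experiments become exact in the Thomas-Fermi limit, at any amplitude and up to logarithmically long times.
Near the quantum phase transition, however, the motion they describe is unstable, although the effective mass is positive along the whole orbit and the interaction is spin independent.
In any harmonic trap, a small oscillation of momentum amplitude $A$ amplifies the axial breathing mode once $(A/k_{\rm r})^2\ge\Omega/E_{\rm r}-4$.
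At the transition the gain per period tends to a universal number, $5.65$, obtained in closed form.
We also prove that a perturbation which vanishes in the Thomas-Fermi limit can remove a finite part of the dipole energy in logarithmic time. The validity time of the variational description is therefore optimal up to a constant.
\end{abstract}
\maketitle

Raman lasers can tie the spin of a neutral atom to its momentum and thereby reshape its dispersion \cite{SOC}. In a Bose-Einstein condensate (BEC), this spin-orbit (SO) coupling produces a magnetic and a nonmagnetic superfluid. They meet at the Raman coupling $\Omega=4E_{\rm r}$, where $E_{\rm r}$ is the recoil energy. There the dispersion is quartic, and both the effective mass and the spin susceptibility diverge \cite{Yun,Review}.

The dipole oscillation is a standard probe of this transition. Without SO coupling, a harmonically trapped cloud moves rigidly and its center of mass decouples from its shape \cite{Kohn}. With SO coupling, Zhang {\it et al.} \cite{Zhang} measured an amplitude-dependent frequency that stays finite at the transition, and they extracted the susceptibility from the motion. Their data fit a variational theory \cite{Chen} in which dipole and breathing motion decouple when the interaction is spin independent. Sum rules and linear hydrodynamics describe infinitesimal oscillations \cite{Yun,Martone,Review}. Bao and Cai \cite{Bao} gave approximate center-of-mass laws, and Qu {\it et al.} \cite{Qu} used nonlinear hydrodynamics to study expansion. The closest work on stability is that of Ozawa {\it et al.} \cite{Ozawa}. They showed that a uniform flow is dynamically unstable where the effective mass is negative, which requires $\Omega<4E_{\rm r}$, and they related this to the irregular signals of Ref.~\cite{Zhang}. Parametric resonance has been studied in SO coupled gases \cite{Faraday} and in modulated lattices \cite{Kramer}. To our knowledge, for $\Omega>4E_{\rm r}$ neither the accuracy of the variational orbit nor its stability in a trap has been established.

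In this letter we address both questions within Gross-Pitaevskii (GP) theory. We first bound the error of the variational orbit. We then show that the orbit modulates the effective mass felt by the shape modes, and we locate the resulting instability. Its gain at the transition is independent of amplitude, trap and interaction strength. Finally we prove that the instability survives in the nonlinear two-component equation and drains the dipole energy.

We take zero detuning and a spin-independent repulsion. Momentum, energy, time and length are measured in $k_{\rm r}$, $2E_{\rm r}$, $1/\omega_x$ and $k_{\rm r}/(m\omega_x)$, where $k_{\rm r}$ is the recoil momentum. With the coupling constant absorbed in $n=\Psi^\dagger\Psi$, the GP equation is
\begin{equation}
ih\,\partial_t\Psi=\Big[\frac{{\bf p}^2}{2}+p_x\sigma_z+b\,\sigma_x+V+n\Big]\Psi .
\label{GP}
\end{equation}
Here ${\bf p}=-ih\nabla$, $V=(x^2+\gamma_y^2y^2+\gamma_z^2z^2)/2$, and
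\[
b=\Omega/(4E_{\rm r}),\qquad h=\hbar\omega_x/(2E_{\rm r}).
\]
In Ref.~\cite{Zhang}, $h\approx0.01$. The Thomas-Fermi limit is $h\to0$ at fixed chemical potential $\mu>0$, measured from the band bottom. A local spin rotation turns the SO term into a bounded potential. The standard theory \cite{Cazenave} then gives global solutions that conserve $N=\int n$ and the energy $E_{\rm GP}$.

The lower band is $\mathcal E({\bf K})={\bf K}^2/2-\Delta$, with $\Delta=\sqrt{K_x^2+b^2}$. We write $\mathcal E(k)$ for its restriction to the $x$ axis. The variational equations \cite{Zhang,Chen} are
\begin{equation}
\dot k=-X,\qquad \dot X=\mathcal E'(k).
\label{orbit}
\end{equation}
We consider the orbit with momentum amplitude $A$ and period $T$ that starts from $k(0)=0$, $X(0)<0$. In the comoving coordinate $\boldsymbol\xi={\bf r}-X(t)\hat x$, set $\rho_0=\mu-V(\boldsymbol\xi)$. The Thomas-Fermi cloud fills the ellipsoid $\mathcal D=\{\rho_0>0\}$. Fix a smooth cutoff $\zeta(\boldsymbol\xi)$ that equals $1$ on $\mathcal D_1=\{\rho_0\ge-1\}$ and $0$ where $\rho_0\le-2$.

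The initial state is a GP ground state, at chemical potential $\mu$, in the displaced potential $V(\boldsymbol\xi)-\varepsilon\zeta G(\boldsymbol\xi)$. The polynomial $G$ models an imperfect preparation of size $\varepsilon\ge0$. For $t>0$ the trap is exactly $V$. Positive constants denoted $C$, $c$, $C_0$ do not depend on $h$, $\varepsilon$ or $t$.

\medskip
{\it Center-of-mass oscillation.}
Let $\bar X$, $\bar k$ and $\mathcal M$ be the mean values of $x$, $p_x$ and $\sigma_z$ per atom. Our first result is that, for every $b>1$ and every $A$, and for small $h$ and $\varepsilon$,
\begin{equation}
|\bar X-X|+|\bar k-k|+\Big|\mathcal M+\frac{k}{\Delta(k)}\Big|
\le C(\sqrt h+\varepsilon)\,e^{C_0t}.
\label{valid}
\end{equation}
Thus Eq.~(\ref{orbit}) and spin-momentum locking hold for times up to a small multiple of $\ln[1/(\sqrt h+\varepsilon)]$.

We prove this with a modulated energy, a method due to Brenier \cite{Brenier} and applied to the scalar GP equation in Ref.~\cite{LinZhang}. The additional task here is to eliminate the upper band. For later use we compare $\Psi$ with a slightly deformed flow, whose phase is
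\[
S=k\xi_x+S_0(t)+\phi(t,\boldsymbol\xi),\quad
\dot S_0=k\dot X-\mathcal E(k)-\tfrac12X^2-\mu .
\]
Define ${\bf K}=\nabla S$ and ${\bf u}=\nabla_{\bf K}\mathcal E$. Define the reference density and the error in its continuity equation by
\begin{equation}
\rho=-\partial_tS-\mathcal E({\bf K})-V,\quad
R=\partial_t\rho+\nabla\!\cdot(\rho{\bf u}).
\label{ref}
\end{equation}
For $\phi=0$ one has $\rho=\rho_0$ and $R=0$. We assume that $\phi$ vanishes where $\rho_0\le-2$. We also assume that its derivatives of orders one to four stay below a fixed constant, small enough that $|\rho-\rho_0|\le1/2$.

Write $\Psi=e^{iS/h}\Phi$. Let ${\bf e}=(b,0,K_x)/\Delta$, and let subscripts $\pm$ denote spinor components along the real eigenvectors of ${\bf e}\cdot\boldsymbol\sigma$ with eigenvalues $\pm1$. With $\rho_>=\max(\rho,0)$, put
\begin{align*}
U&=\tfrac12n^2-\rho n+\tfrac12\rho_>^2
=\tfrac12(n-\rho_>)^2+(\rho_>-\rho)n,\\
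Y&=\int\big(|{\bf p}\Phi|^2+|\Phi_+|^2+U\big).
\end{align*}
The quantity $Y$ measures the distance of $\Psi$ from the reference flow. The modulated energy is
\begin{align}
W=\int\Big[&\tfrac12|{\bf p}\Phi|^2+{\rm Re}\,\Phi^\dagger(\sigma_z+e_z)p_x\Phi\nonumber\\
&+2\Delta|\Phi_+|^2+U\Big].
\label{W}
\end{align}
We claim that
\begin{align}
Y(t)\le{}&Ce^{C_0t}\big[\,|W(0)|+h\,\big]\nonumber\\
&+C\int_0^te^{C_0(t-t')}\|R(t')\|^2_{L^2(\mathcal D_1)}\,dt',
\label{Gronwall}
\end{align}
where $C$ and $C_0$ are the same for all such $\phi$.

First, $W$ controls $Y$. The matrix $\sigma_\perp=e_x\sigma_z-e_z\sigma_x$ is off-diagonal in the $\pm$ basis, and we choose signs so that its entries are $1$. We have
\begin{equation}
\begin{split}
\sigma_z+e_z&=e_z(1+{\bf e}\cdot\boldsymbol\sigma)+e_x\sigma_\perp,\\
\sigma_x+e_x&=e_x(1+{\bf e}\cdot\boldsymbol\sigma)-e_z\sigma_\perp .
\end{split}
\label{pauli}
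\end{equation}
Integration by parts replaces ${\rm Re}\,\Phi_-^*(p_a\Phi)_+$ by ${\rm Re}\,(p_a\Phi)_-^*\Phi_+$ at a cost $O(h)$. Up to this error, $W$ is the integral of
\begin{align*}
&\tfrac12|(p_x\Phi)_-+2e_x\Phi_+|^2+\tfrac12|(p_x\Phi)_++2e_z\Phi_+|^2\\
&\quad+\tfrac12|{\bf p}_\perp\Phi|^2+2(\Delta-1)|\Phi_+|^2+U .
\end{align*}
Since $\Delta\ge b>1$, this gives $Y\le C(W+Ch)$.

Next we differentiate $W$ in time. Let ${\bf J}={\rm Re}\,\Psi^\dagger{\bf p}\Psi$, ${\bf P}={\bf J}-n{\bf K}$ and ${\bf j}={\bf J}+\hat x\,\Psi^\dagger\sigma_z\Psi$. Equation (\ref{W}) is equivalent to
\[
W=E_{\rm GP}+\int\big[({\bf u}\cdot{\bf K}-\mathcal E-V-\rho)n-{\bf u}\cdot{\bf J}+\tfrac12\rho_>^2\big].
\]
Equation (\ref{GP}) implies, in the weak sense, $\partial_tn+\nabla\cdot{\bf j}=0$ and
\[
\partial_tJ_a+\partial_c\Pi_{ca}+n\,\partial_a(V+n)=\tfrac14h^2\partial_a\nabla^2n,
\]
where $\Pi_{ca}={\rm Re}[(p_c\Psi)^\dagger p_a\Psi+\delta_{cx}\Psi^\dagger\sigma_zp_a\Psi]$. Substituting $\Psi=e^{iS/h}\Phi$ gives $\Pi_{ca}=K_aj_c+u_cP_a+Q_{ca}$, with
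\[
Q_{ca}={\rm Re}\big[(p_c\Phi)^\dagger p_a\Phi+\delta_{cx}\Phi^\dagger(\sigma_z+e_z)p_a\Phi\big].
\]
Equation (\ref{ref}) gives $\partial_t{\bf u}+{\bf u}\cdot\nabla{\bf u}=-\mathsf H\,\nabla(V+\rho)$, where $\mathsf H={\rm diag}(1-e_x^2/\Delta,1,1)$ is the Hessian of $\mathcal E$. Combining these relations, we obtain
\begin{align}
\dot W=-\int\Big[&({\bf j}-n{\bf u}-\mathsf H{\bf P})\cdot\nabla(V+\rho)+Q_{ca}\partial_cu_a\nonumber\\
&+U\,\nabla\cdot{\bf u}+(n-\rho_>)R\Big]+O(h^2).
\label{dW}
\end{align}

Call a density negligible if its integral over space and $[0,t]$, against a bounded function $f$ with bounded first derivatives, is at most $C\int_0^tY+Ch(1+t)$ in modulus. Clearly $U$ is negligible. The matrices (\ref{pauli}) have no $(-,-)$ element. By the integration by parts used above, $Q_{ca}$ and ${\rm Re}\,\Phi^\dagger(\sigma_x+e_x)p_x\Phi$ are therefore negligible as well.

The first term of Eq.~(\ref{dW}) requires the equation of motion of the spin. Because $V+n$ commutes with $\sigma_y$, this equation reads
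\begin{align*}
&2\int f\,\big({\rm Re}\,\Psi^\dagger\sigma_xp_x\Psi-b\,\Psi^\dagger\sigma_z\Psi\big)
=h\frac{d}{dt}\int f\,\Psi^\dagger\sigma_y\Psi\\
&\qquad-h\int\big(\partial_tf\,\Psi^\dagger\sigma_y\Psi+\nabla f\cdot{\rm Re}\,\Psi^\dagger\sigma_y{\bf p}\Psi\big).
\end{align*}
Energy conservation bounds $\|{\bf p}\Psi\|$, so the bracket on the left is negligible. That bracket equals ${\rm Re}\,\Phi^\dagger\sigma_xp_x\Phi-\Delta\,\Phi^\dagger\sigma_\perp\Phi$. Hence $\Phi^\dagger\sigma_\perp\Phi+e_xP_x/\Delta$ is negligible. So is
\[
{\bf j}-n{\bf u}-\mathsf H{\bf P}=\hat x\big[2e_z|\Phi_+|^2+e_x(\Phi^\dagger\sigma_\perp\Phi+e_xP_x/\Delta)\big].
\]
For the last term of Eq.~(\ref{dW}), we have $|(n-\rho_>)R|\le U+R^2/2$ in $\mathcal D_1$. Outside $\mathcal D_1$, $R$ is bounded, $\rho_>=0$ and $n\le2U$. Integrating Eq.~(\ref{dW}) and applying Gronwall's inequality proves Eq.~(\ref{Gronwall}).

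It remains to bound $W(0)$. If $\phi(0)=0$ and $\partial_t\phi(0)=-\varepsilon\zeta G$, then $W(0)$ is, up to a constant, the grand-canonical energy that our initial state minimizes. The trial state $\Phi_+=0$, $\Phi_-=\min(\sqrt{\rho_>},\rho_>/\sqrt h)$ gives $|W(0)|\le Ch$. In particular $N$ and $E_{\rm GP}$ are bounded, as used above. Passing to the rigid reference $\phi=0$ changes $U(0)$ by $\varepsilon\zeta G(n-\rho_>)+O(\varepsilon^2\zeta^2)$. For that reference $|W(0)|\le C(h+\varepsilon^2)$ and $R=0$, so $Y\le C(h+\varepsilon^2)e^{C_0t}$. Each error in Eq.~(\ref{valid}) is at most $C(\sqrt Y+Y)$, by the Cauchy-Schwarz inequality and the bound $\boldsymbol\xi^2n\le CU$ outside $\mathcal D_1$. This proves Eq.~(\ref{valid}).

\medskip
{\it Shape oscillation.}
Equation (\ref{valid}) leaves room for exponential growth, and such growth does occur. With time derivatives now taken at fixed $\boldsymbol\xi$, Eq.~(\ref{ref}) becomes
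\begin{equation}
\begin{split}
\rho&=\rho_0-\dot\phi-\mathcal E(k\hat x+\nabla\phi)+\mathcal E(k)+\mathcal E'(k)\partial_x\phi,\\
R&=\dot\rho+\nabla\cdot[\rho({\bf u}-\dot X\hat x)].
\end{split}
\label{comoving}
\end{equation}
To first order in $\phi$, the density change is $-\dot\phi$, and $R=0$ reads
\begin{equation}
\ddot\phi+[L_\perp+w(t)L_x]\phi=0,\qquad w=\mathcal E''(k(t)).
\label{lin}
\end{equation}
Here $L_x=-\partial_x\rho_0\partial_x$ and $L_\perp=-\nabla_\perp\cdot\rho_0\nabla_\perp$. This is the known sound equation \cite{Martone}, with an inverse mass $w$ that oscillates with period $T/2$. The ansatz of Ref.~\cite{Chen} misses this modulation because it locks the spin to the mean momentum rather than the local one.

Our second result is that, for $b\ge1$, Eq.~(\ref{lin}) has an exponentially growing quadratic solution in each of two cases.

(i) The trap is arbitrary, $A$ is below a constant that depends only on $\gamma_y$ and $\gamma_z$, and $A^2\ge4(b-1)$. In laboratory units the last condition is
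\begin{equation}
(A/k_{\rm r})^2\ge\Omega/E_{\rm r}-4 .
\label{threshold}
\end{equation}

(ii) The amplitude and coupling satisfy
\begin{equation}
I\equiv\int_0^Ak\,(k\mathcal E''-2\mathcal E')\sqrt{\mathcal E(A)-\mathcal E(k)}\,dk>0,
\label{I}
\end{equation}
and $\gamma_y,\gamma_z$ are large enough. This case includes every $A\le1.27$ when $b$ is close enough to $1$.

To prove this, note that $L_x$ and $L_\perp$ are symmetric on polynomials in $L^2(\mathcal D)$ and do not raise the degree. They therefore preserve the space $\mathcal V_l$ of polynomials of degree $l$ that are orthogonal to all lower degrees. The kernel of $L_\perp$ in $\mathcal V_l$ is spanned by the Gegenbauer polynomial $G_l\propto C_l^{(3/2)}(\xi_x/\sqrt{2\mu})$, which we normalize to one. The average of $\rho_0$ over a cross section is half its value on the axis, so Gegenbauer's equation gives
\[
\Lambda_l\equiv\langle G_l,L_xG_l\rangle=l(l+3)/4 ,
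\]
as for a cigar-shaped cloud \cite{cigar}. If the transverse motion can be ignored, $\phi=a(t)G_l$ obeys the Hill equation
\begin{equation}
\ddot a+\Lambda w(t)\,a=0,\qquad\Lambda=\Lambda_l .
\label{Hill}
\end{equation}
We treat this equation first and then justify the reduction.

Let $y_1$ and $y_2$ be the even and odd solutions, with $y_1(0)=\dot y_2(0)=1$. Since $w$ is even, the monodromy matrix over $T/2$ has equal diagonal elements, and its trace is \cite{Magnus}
\begin{equation}
{\rm tr}=2(y_1\dot y_2+\dot y_1y_2)\big|_{T/4}=2+4\dot y_1y_2\big|_{T/4}.
\label{trace}
\end{equation}
On $[0,T/4]$, let $\Lambda_D$ be the lowest Dirichlet eigenvalue of Eq.~(\ref{Hill}) and $\Lambda_N$ its lowest nonzero Neumann eigenvalue. Then $\dot y_1(T/4)<0$ for $0<\Lambda<\Lambda_N$. Also $y_2(T/4)<0$ between $\Lambda_D$ and the second Dirichlet eigenvalue, which is at least $\Lambda_N$. Hence ${\rm tr}>2$ whenever $\Lambda_D<\Lambda<\Lambda_N$. The axial breathing mode has $\Lambda_2=5/2$.

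Put $v=\dot k$, so that $\dot v=-\mathcal E'$ and $\ddot v=-wv$. The function $\psi=\mathcal E'v$ is positive inside the interval and vanishes at its ends. It satisfies
\[
-\frac{d}{dt}\frac{\dot\psi}{w}=\Big(4-\frac{\mathcal E'\mathcal E'''}{\mathcal E''^2}\Big)\psi .
\]
The derivative $\psi_N$ of the Neumann eigenfunction also has one sign and vanishes at the ends, and it obeys $-d(\dot\psi_N/w)/dt=\Lambda_N\psi_N$. Green's identity shows that $\Lambda_N$ is a weighted mean of the bracket above. By the inequality of arithmetic and geometric means,
\begin{equation}
\frac{\mathcal E'\mathcal E'''}{\mathcal E''^2}=\frac{3b^2k^2(\Delta-1)}{[k^2+\Delta^2(\Delta-1)]^2}\le\frac34 .
\label{AMGM}
\end{equation}
Thus $\Lambda_N\ge13/4>5/2$ at all amplitudes.

For $\Lambda_D$ we use the trial function $a=kv$, for which $-\ddot a=3\mathcal E'v+wa$. Then
\[
\int_0^{T/4}\big(\dot a^2-\tfrac52wa^2\big)dt=-\frac{3}{\sqrt2}\,I .
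\]
So $I>0$ implies $\Lambda_D<5/2$, and the breathing mode of Eq.~(\ref{Hill}) is unstable. At $b=1$,
\[
k\mathcal E''-2\mathcal E'=k(\Delta-1)(1+\Delta-\Delta^2)/\Delta^3,
\]
which is positive for $0<k^2<(1+\sqrt5)/2$. This gives the range stated in (ii).

For small $A$, set $k=A\kappa$, $\tau=At/\sqrt2$ and $r=2(b-1)/A^2$. Uniformly for $0\le r\le1/2$, and with corrections $O(A^2)$, Eqs.~(\ref{orbit}) and (\ref{Hill}) become
\begin{equation}
\kappa''=-r\kappa-\kappa^3,\qquad a''+\Lambda(r+3\kappa^2)a=0 .
\label{scaled}
\end{equation}
The same argument applies with the dispersion $r\kappa^2/2+\kappa^4/4$. The ratio (\ref{AMGM}) is now $6\kappa^2(r+\kappa^2)/(r+3\kappa^2)^2\le3/4$, and
\[
I\propto\int_0^1(\kappa^2-r)\,\kappa^2\sqrt{1-\kappa^2}\,\sqrt{2r+1+\kappa^2}\,d\kappa .
\]
The mean of $\kappa^2$ with weight $\kappa^2\sqrt{1-\kappa^2}$ is $1/2$, and the last factor, being increasing, raises it. Hence $I>0$ for $0\le r\le1/2$. By compactness, the trace exceeds $2$ by a uniform margin on this interval.

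We now restore the transverse motion. Using $\tau$ as time in case (i) and $t$ in case (ii), Eq.~(\ref{lin}) on $\mathcal V_l$ takes the form $\phi''+(B+\tilde wL_x)\phi=0$. The period, $\tilde w$ and $\tilde w'$ are bounded. The operator $B\propto L_\perp$ annihilates $G_l$ and is at least $\eta^{-2}$ on its complement. Here $\eta\propto A$ in case (i), and $\eta\propto1/\min(\gamma_y,\gamma_z)$ in case (ii).

Write $\phi=aG_l+g$ with $g\perp G_l$, and define
\[
F=\|g'\|^2+\langle g,Bg\rangle,\qquad \mathcal N^2=a^2+a'^2+F .
\]
Then $\|g\|\le\eta\mathcal N$. Also $|d\mathcal N^2/d\tau|\le C\mathcal N^2$ uniformly in $\eta$, because the terms containing $B$ cancel. So $a$ obeys the Hill equation with a forcing $O(\eta\mathcal N)$. Moreover,
\begin{align*}
&\big[F+\tilde w\langle g,L_xg\rangle+2\tilde wa\langle g,L_xG_l\rangle\big]'\\
&\quad=\tilde w'\langle g,L_xg\rangle+2(\tilde wa)'\langle g,L_xG_l\rangle=O(\eta\mathcal N^2).
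\end{align*}
Thus $F$ changes by $O(\eta\mathcal N^2)$ per period. In the norm $\mathcal N$, the monodromy matrix lies within $O(\sqrt\eta)$ of a block-diagonal one. Its blocks are the monodromy of Eq.~(\ref{Hill}) and a matrix of norm at most $1+O(\eta)$. Any multiplier of Eq.~(\ref{Hill}) outside the unit circle therefore persists for small $\eta$. This proves (i) and (ii).

The threshold (\ref{threshold}) is nearly sharp for this resonance. In Eq.~(\ref{scaled}), $\kappa$ is a Jacobi cn function with parameter $m=1/(2+2r)$, so the breathing mode obeys a Lam\'e equation. Let $\epsilon(q)$ be the lowest Dirichlet eigenvalue of $-\partial^2+qm\,{\rm sn}^2$ on a quarter period. Then $\Lambda_D>5/2$ exactly when $\epsilon(15)>\frac52(1+4m)$. The nodeless eigenfunctions ${\rm sn\,cn\,dn}$ and ${\rm sn\,cn}\,(1-c\,{\rm sn}^2)$ give
\[
\epsilon(12)=4+4m,\quad\epsilon(20)=10+5m-2\sqrt{9-9m+4m^2}.
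\]
Since $\epsilon$ is concave, $\epsilon(15)\ge[5\epsilon(12)+3\epsilon(20)]/8$. This exceeds $\frac52(1+4m)$ for $m\le0.327$, and hence for $r\ge0.53$. For small $A$, Eq.~(\ref{threshold}) therefore locates the onset to $3\%$ in amplitude.

\medskip
{\it Universal gain at the quantum phase transition.}
At $r=0$, Eq.~(\ref{scaled}) contains neither the amplitude nor the trap frequencies nor $\mu$. The axial sound velocity passes through zero twice per period, so the shape cannot follow adiabatically however slow the orbit is. The trace over half a period is
\begin{equation}
{\rm tr}_l=2\sqrt2\,\cos\Big[\frac\pi4\sqrt{1+6l(l+3)}\Big].
\label{Yoshida}
\end{equation}
This is an instance of a formula of Yoshida \cite{Yoshida}, and the same Hill equation governs preheating after inflation \cite{Greene}.

For completeness we derive it. With $s=\kappa^4$ and $\kappa'^2=(1-s)/2$, the equation for $a$ becomes
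\[
s(1-s)a_{ss}+\tfrac14(3-5s)a_s+\tfrac38\Lambda a=0 .
\]
This is hypergeometric, with $\alpha_\pm=(1\pm\sqrt{1+24\Lambda})/8$, and
\begin{align*}
y_1&={}_2F_1(\alpha_+,\alpha_-;\tfrac34;s),\\
y_2&\propto s^{1/4}\,{}_2F_1(\alpha_++\tfrac14,\alpha_-+\tfrac14;\tfrac54;s).
\end{align*}
Near the turning point $s=1$, the quantity $\sqrt{1-s}$ is linear in time. Gauss's connection formula and the reflection formula for the gamma function then give, at that point,
\[
y_1y_2':y_1'y_2=\prod_\pm\sin\pi(\alpha_\pm+\tfrac14):\prod_\pm\sin\pi\alpha_\pm .
\]
The two products equal $[\cos\pi(\alpha_+-\alpha_-)\pm1/\sqrt2]/2$, respectively. Together with the unit Wronskian and Eq.~(\ref{trace}), this yields Eq.~(\ref{Yoshida}).

For the dipole mode ${\rm tr}_1=-2$, as it must be. For the breathing mode ${\rm tr}_2=2\sqrt2\cos(\pi\sqrt{61}/4)=2.797$. Its multiplier $\nu>1$ solves $\nu+1/\nu={\rm tr}_2$, so the gain per full period is
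\begin{equation}
\nu^2=5.65 .
\label{gain}
\end{equation}
This is close to $(1+\sqrt2)^2=5.83$, the largest value that Eq.~(\ref{Yoshida}) permits.

The gain shows up in the width of the GP solution. Take $b>1$ and $G=G_2$, which amounts to a small change of axial curvature during preparation. Let $\phi_1$ solve Eq.~(\ref{lin}) with $\phi_1(0)=0$ and $\dot\phi_1(0)=-G$, and use the reference $\phi=\varepsilon\zeta\phi_1$. On any fixed time interval $R=O(\varepsilon^2)$ in $\mathcal D_1$, so Eq.~(\ref{Gronwall}) gives $Y=O(h+\varepsilon^4)$. The edge of the cloud moves through a shell of volume $O(\varepsilon)$, which contributes $O(\varepsilon^{3/2})$ in $L^2$. The variance of $x$ is therefore
\[
\langle(x-\bar X)^2\rangle=\tfrac27\mu+\varepsilon\,\Sigma(t)+O(\varepsilon^{3/2}+\sqrt h),
\]
where $\Sigma=-\int_{\mathcal D}\xi_x^2\dot\phi_1/\int_{\mathcal D}\rho_0$. As $A\to0$ and $r\to0$, the reduction above shows that $\Sigma(t)/\Sigma(0)$ tends to the derivative of $y_2$. After $j$ periods,
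\begin{equation}
\Sigma(jT)/\Sigma(0)\to\cosh(2j\ln\nu).
\label{width}
\end{equation}
The first three values are $2.91$, $16.0$ and $90.0$ in every harmonic trap.

\medskip
{\it Loss of dipole energy.}
Our third result concerns the nonlinear equation (\ref{GP}). Let $b>1$, and suppose that Eq.~(\ref{lin}) has an exponentially growing polynomial solution, as it does in cases (i) and (ii). Then there are a polynomial $G$ and constants $\alpha,\delta_0>0$ with the following property. For all small $h$, the solution with $\varepsilon=h^\alpha$ satisfies
\begin{equation}
\mathcal E(\bar k)+\tfrac12\bar X^2\le\mathcal E(A)-\delta_0
\label{loss}
\end{equation}
at some time $t_h\le C\ln(1/h)$. On the orbit (\ref{orbit}) the left side would always equal $\mathcal E(A)$. The logarithmic time in Eq.~(\ref{valid}) therefore cannot be improved, except for its prefactor.

We follow Grenier's strategy of high-order approximate solutions \cite{Grenier}, which was adapted to a singular limit in Ref.~\cite{HanKwan}. In our problem all terms of the expansion are polynomials, which removes the difficulty at the edge of the cloud.

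Let $\lambda_*>0$ be the supremum over $l$ of the growth rates on $\mathcal V_l$. It is finite, because $\|\dot\phi\|^2+\langle\phi,(L_\perp+wL_x)\phi\rangle$ grows at a rate of at most $\max|\dot w|/w$. There is no exponential growth on $\mathcal V_0$ or $\mathcal V_1$; for the axial dipole this follows from the periodic solution $a=v$. Choose a Floquet solution $\varphi(t)\in\mathcal V_l$, $l\ge2$, with growth rate $\lambda>\lambda_*/2$, taken real if its multiplier is real. Since $w$ is even,
\[
\phi_1={\rm Re}[\varphi(t)-\varphi(-t)]
\]
also solves Eq.~(\ref{lin}), and it vanishes at $t=0$. We set $G=-\dot\phi_1(0)$.

For large $t$, the norm of $(\phi_1,\dot\phi_1)$ lies between two positive multiples of $e^{\lambda t}$. For a nonreal multiplier this holds because the real and imaginary parts of the Floquet vector are linearly independent. The operator in Eq.~(\ref{lin}) is positive definite on $\mathcal V_l$. The maximum of $\|\dot\phi\|$ over one period is thus a norm on the finite-dimensional solution space. Every late period consequently contains a time at which $\|\dot\phi_1\|\ge ce^{\lambda t}$.

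Now take $\phi=\zeta\sum_{j=1}^M\varepsilon^j\phi_j$ and expand Eq.~(\ref{comoving}) in $\mathcal D_1$. For $j\ge2$, the term of order $\varepsilon^j$ in $R$ vanishes if $\phi_j$ solves Eq.~(\ref{lin}) with a source. The source is a polynomial in $\boldsymbol\xi$. It is a sum of products of derivatives of $\phi_i$ and $\dot\phi_i$, whose indices $i<j$ add up to $j$, with coefficients periodic in time. We solve with zero initial data. On polynomials of bounded degree, the propagator grows at a rate less than $2\lambda$. Duhamel's formula and induction then show that $\phi_j$ and its derivatives are $O(e^{j\lambda t})$.

Put $Z=\varepsilon e^{\lambda t}$. As long as $Z\le\theta$, with $\theta<1$ small depending on $M$, the reference $\phi$ meets our assumptions and $\|R\|_{L^2(\mathcal D_1)}\le C_MZ^{M+1}$. Because $C_0$ does not depend on $M$, we can fix $M\ge1$ with $(2M+2)\lambda>C_0$. Choose $\alpha=\lambda/(2C_0)$, so that $he^{C_0t}\le\sqrt h$ whenever $Z\le1$. Equation (\ref{Gronwall}) gives
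\[
Y\le C(\sqrt h+Z^{2M+2})\qquad\text{for }Z\le\theta .
\]
Pick $t_h$ in the last complete period before $Z=\theta$, such that $\varepsilon\|\dot\phi_1(t_h)\|\ge c\theta$. At that time, in $L^2$ and as $h\to0$,
\[
n=\rho_{0>}-\varepsilon\dot\phi_1\,1_{\mathcal D}+O(\theta^{3/2})+o(1).
\]
Since $\dot\phi_1$ is orthogonal to $\xi_x$, we also have $\bar X-X=O(\theta^{3/2})+o(1)$. Let $\bar n$ be the Thomas-Fermi profile $\rho_{0>}$ recentered at $\bar X$. Fixing $\theta$ small enough, we get
\begin{equation}
\|n-\bar n\|_{L^2}\ge c\theta/2
\label{deform}
\end{equation}
for all small $h$.

This deformation is paid for by the center of mass. The single-particle Hamiltonian without the trap is bounded below by $\mathcal E({\bf p})$, and $\mathcal E$ is convex. By Jensen's inequality, its expectation value is at least $N\mathcal E(\bar k)$. Also $\int Vn=\int V({\bf r}-\bar X\hat x)\,n+N\bar X^2/2$. Completing the square in $n$, we find at all times
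\[
N\big[\mathcal E(\bar k)+\tfrac12\bar X^2\big]+\tfrac12\|n-\bar n\|^2
\le E_{\rm GP}-\mu N+\tfrac12\!\int\!\rho_{0>}^2 .
\]
The right side is conserved. Since $W(0)=O(h)$, it equals $N\mathcal E(A)+O(\varepsilon+\sqrt h)$. Equation (\ref{deform}) now gives Eq.~(\ref{loss}).

\medskip
{\it Spin polarization susceptibility.}
These results delimit the dynamical measurement of the susceptibility $\chi$. In the normalization of Ref.~\cite{Yun}, $2E_{\rm r}\chi=1/(b-1)$, and linear theory gives the ratio of spin and momentum amplitudes as $2E_{\rm r}\chi/(1+2E_{\rm r}\chi)$. By Eq.~(\ref{valid}), the Thomas-Fermi limit of this ratio is $1/\sqrt{b^2+A^2}$, the value expected from spin-momentum locking \cite{Zhang}. Inverting the linear formula therefore returns an apparent susceptibility
\[
2E_{\rm r}\chi_{\rm app}=\frac{1}{\sqrt{b^2+A^2}-1},
\]
which stays finite at the transition. The instability condition (\ref{threshold}) can be written $E_{\rm r}\chi\,(A/k_{\rm r})^2\ge2$. For small $A$ one has $\chi_{\rm app}/\chi\to r/(1+r)$, so the breathing resonance sets in when $\chi_{\rm app}$ has fallen to about one third of the true value.

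In summary, the variational description of the dipole oscillation is exact in the Thomas-Fermi limit for a logarithmically long time, and near the phase transition it can fail on that same time scale. The finite-frequency orbit at the transition is linearly unstable at arbitrarily small amplitude, with the universal gain (\ref{gain}). The linear analysis includes $\Omega=4E_{\rm r}$ itself, while the statements about the GP equation hold for each fixed $\Omega>4E_{\rm r}$, however close. We have not estimated the constants in the error bounds, or shown that the lost energy never returns. Spin-dependent interactions, temperature and the magnetic phase lie outside our proofs. The prediction (\ref{width}) has no adjustable parameter, and it could be tested by recording the axial width of the cloud during the oscillation.

\end{document}
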